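\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kb}[1]{\langle #1 \rangle}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{restated}[1]
  {\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[The Goeritz Matrix Formula for the Jones Polynomial]
{A Short Proof of the Goeritz Matrix Formula for the Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger assigned a Laurent polynomial $\mu[G]$ to every symmetric integer
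matrix $G$ by a recursion. Using cographic matroids, he proved that $\mu$ is
well-defined and that it computes the Kauffman bracket and the Jones polynomial
from a Goeritz matrix. We reprove these theorems by writing down a solution of
the recursion, namely a Potts model partition function. This gives the
matroid-free proof and the closed formula for $\mu$ that he asked for.
\end{abstract}

\maketitle

\section{Introduction}

Shading a link diagram like a checkerboard produces a symmetric integer matrix,
first studied by Goeritz \cite{g33}. Although the matrix forgets much of the
diagram, links that share one differ only by mutations \cite{l90,t20}, so it is
natural to try to read the Jones polynomial from its entries. Boninger
\cite{b21} did this explicitly. He gave a recursion for a polynomial
$\mu[G]\in\Z[A^{\pm1}]$, where $G$ is an arbitrary symmetric integer matrix, and
showed that $\mu$ of a Goeritz matrix is the Kauffman bracket up to a power of
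$-A^3$.

This paper gives a short, self-contained proof of his result and of its
consequence for the Jones polynomial:

\begin{restated}{Theorem \ref{thm:jones}}
If $G=(g_{ij})$ is a Goeritz matrix of a checkerboard surface $S$ for an
oriented link $L$, then
$$
J_L(t)=\big[(-A)^{3(e(S,L)+\sum_{i\le j}g_{ij})}\mu[G]\big]_{t^{1/2}=A^{-2}}.
$$
\end{restated}

Here $e(S,L)$ is the oriented Euler number, recalled in Section 4. It vanishes
when $L$ is a knot and $S$ is orientable, and then $G$ alone determines $J_L$
(Corollary \ref{cor:orientable}).

The proof in \cite{b21} realizes each symmetric matrix by a signed cographic
matroid, follows the matrix through deletions and contractions, and compares
$\mu$ with Thistlethwaite's polynomial $\tau$ by two inductions on twist regions
and a third on the matroid. It then appeals to Thistlethwaite's theorem
\cite{t87} that $\tau$ computes the bracket. We use none of these steps.
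Instead, we exhibit a finite sum in which the entries of $G$ appear as
exponents. Splitting one factor of the sum in two gives the recursion for $\mu$,
and splitting one factor per crossing gives Kauffman's state sum.

The sum is the partition function of the Potts model, whose connection with the
Jones polynomial is due to Jones \cite{j89} and Kauffman \cite{k88,k89}; see
also \cite{h94,m07,bk26}. Lemma \ref{lem:expand} rests on the expansion of
Fortuin and Kasteleyn \cite{fk72}, surveyed in \cite{s05}, and the Euler
characteristic count in Theorem \ref{thm:bracket} is the classical one of
\cite{bkw76,k89}. We include both arguments in full. State sums for other link
invariants were written in terms of Goeritz matrices in \cite{kmm88}. What we
add is Proposition \ref{prop:key}, which we have not found in the literature:
the Potts sum solves Boninger's recursion for every symmetric matrix, whether or
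not the matrix comes from a link.

\subsection{A Spin Sum for Symmetric Matrices}

Let $D\subset S^2$ be a non-split (that is, connected) link diagram with shaded
checkerboard surface $S$, and let $X_0,\dots,X_m$ be the unshaded regions. For a
crossing $c$, put $\sigma(c)=1$ if the $A$-smoothing joins the two shaded
corners at $c$, and $\sigma(c)=-1$ otherwise. For $i\ne j$, let $-g_{ij}$ be the
sum of $\sigma(c)$ over the crossings whose unshaded corners lie in $X_i$ and
$X_j$. Choose the $g_{ii}$ so that each row of $\tilde G=(g_{ij})_{0\le i,j\le m}$
sums to zero. The \emph{Goeritz matrix} is $G=(g_{ij})_{1\le i,j\le m}$. A
crossing with both unshaded corners in the same region is \emph{$S$-nugatory},
and $w_0(D,S)$ denotes the total writhe of such crossings.

Any symmetric matrix $G=(g_{ij})_{1\le i,j\le m}$ extends uniquely to a
symmetric matrix $\tilde G$, indexed by $0,\dots,m$, whose rows sum to zero. We
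always write $g_{0i}$ for the added entries. Put
$$
\delta=-A^2-A^{-2},\qquad
P_n=\sum_{j=1}^{|n|}(-1)^{j-1}A^{\operatorname{sgn}(n)(|n|-4j+2)}
\quad(n\in\Z),
$$
so that $P_0=0$ and $P_{\pm1}=A^{\mp1}$.

\begin{defn}[\cite{b21}]\label{def:mu}
Let $G$ be an $m$-by-$m$ symmetric integer matrix, and let $i,j\in\{1,\dots,m\}$
be distinct. Form $G'_{ij}$ by adding $g_{ij}$ to both $g_{ii}$ and $g_{jj}$ and
then replacing $g_{ij}$ and $g_{ji}$ by $0$. Form $G''_{ij}$ by adding row $j$
to row $i$, adding column $j$ to column $i$, and deleting row and column $j$.
Form $G'_i$ by deleting row and column $i$. The polynomial $\mu$ is required to
satisfy:
\begin{enumerate}[label=(\roman*)]
\item $\mu[G]=1$ when $m=0$;
\item $\mu[G]=A^{-g_{ij}}\mu[G'_{ij}]+P_{-g_{ij}}\,\mu[G''_{ij}]$ for all $i\ne j$;
\item $\mu[G]=(\delta A^{g_{ii}}+P_{g_{ii}})\,\mu[G'_i]$ when row $i$ of $G$
vanishes off the diagonal.
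\end{enumerate}
\end{defn}

Call a nonzero complex number $A$ \emph{admissible} if $q=\delta^2$ is a positive
integer. Every positive integer $q$ occurs, so there are infinitely many
admissible numbers.

\begin{defn}\label{def:Z}
Let $A$ be admissible. A \emph{spin assignment} is a tuple
$s=(s_0,\dots,s_m)\in\{1,\dots,q\}^{m+1}$ with $s_0=1$. Summing over all spin
assignments, set
$$
Z[G]=\delta^{-m}\sum_s\ \prod_{0\le i<j\le m}W(s_i,s_j)^{-g_{ij}},
\qquad\text{where}\quad
W(a,b)=\begin{cases}A&a\ne b,\\-A^{-3}&a=b.\end{cases}
$$
\end{defn}

We prove the following two theorems.

\begin{restated}{Theorem \ref{thm:wd}}
There is exactly one function $\mu$ from symmetric integer matrices to
$\Z[A^{\pm1}]$ satisfying (i)--(iii). At every admissible $A$ it equals $Z$.
\end{restated}

\begin{restated}{Theorem \ref{thm:bracket}}
If $G$ is a Goeritz matrix of a non-split diagram $D$ with checkerboard surface
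$S$, then $\kb D=(-A)^{3w_0(D,S)}\mu[G]$.
\end{restated}

Boninger asked whether $\mu$ can be shown to be well-defined without matroids,
and whether it has a closed formula \cite[\S1.1]{b21}. Theorem \ref{thm:wd} and
Corollary \ref{cor:closed} answer these questions. His extension of Theorem
\ref{thm:bracket} to cographic matroids is not needed for links, but it follows
from the same calculation (Theorem \ref{thm:matroid}).

Theorems \ref{thm:bracket} and \ref{thm:jones} each differ by one sign from the
statements printed in the arXiv version of \cite{b21}. Remark \ref{rmk:signs}
gives examples showing that these corrections are necessary.

\subsection{Outline}

Section 2 fixes conventions. Section 3 proves Theorems \ref{thm:wd} and
\ref{thm:bracket}, and Section 4 deduces the formulas for the Jones polynomial.
Section 5 treats cographic matroids.

\section{Preliminaries}

\subsection{The Bracket and the Jones Polynomial}

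A \emph{state} of a diagram $D$ is a choice of smoothing at every crossing. If
the state has $a$ smoothings of type $A$ and $b$ of the other type, and consists
of $\ell$ circles, its weight is $A^{a-b}\delta^{\ell-1}$. The Kauffman bracket
$\kb D$ is the sum of the weights of all states. When $D$ is an oriented diagram
of $L$ with writhe $w(D)$, we have \cite{k87}
\begin{equation}\label{eq:jones}
J_L(t)=\big[(-A)^{-3w(D)}\kb D\big]_{t^{1/2}=A^{-2}}.
\end{equation}

\subsection{Crossing Types}

Orient a shaded diagram $D$. A crossing has \emph{type I} if, of the two edges
bounding a shaded corner, one points toward the crossing and the other away.
Equivalently, the oriented smoothing keeps the shaded corners apart. All other
crossings have \emph{type II}. The oriented smoothing is the $A$-smoothing
exactly when the writhe sign $\varepsilon(c)$ is positive, so
\begin{equation}\label{eq:types}
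\varepsilon(c)=-\sigma(c)\ \text{ for type I},\qquad
\varepsilon(c)=\sigma(c)\ \text{ for type II}.
\end{equation}

Every $S$-nugatory crossing $c$ has type I. Indeed, there is a circle that
passes through the two unshaded corners of $c$ and meets $D$ only at $c$. The
two edges bounding a shaded corner are the only ways into or out of one side of
this circle, so one leads in and the other out.

\section{The Polynomial $\mu$}

\subsection{The Potts Sum}

For $n\ge0$, the polynomial $P_n$ is a geometric series with $n$ terms, first
term $A^{n-2}$ and ratio $r=-A^{-4}$. Since $\delta=-A^2(1-r)$, we get
$A^n+\delta P_n=A^nr^n=(-A^{-3})^n$. Replacing $A$ by $A^{-1}$ gives the same
identity for $n<0$. Therefore
\begin{equation}\label{eq:split}
W(a,b)^n=A^n+\delta P_n\,\mathbf 1_{a=b}\qquad\text{for all }n\in\Z,
\end{equation}
where $\mathbf 1_{a=b}$ is $1$ if $a=b$ and $0$ otherwise.

\begin{prop}\label{prop:key}
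For every admissible $A$, the function $Z$ satisfies relations (i)--(iii) of
Definition \ref{def:mu}.
\end{prop}

\begin{proof}
Relation (i) is immediate. For (ii), let $U(s)$ be the product in Definition
\ref{def:Z} with the factor for $\{i,j\}$ left out. Applying \eqref{eq:split} to
that factor gives
$$
Z[G]=A^{-g_{ij}}\Big(\delta^{-m}\sum_sU(s)\Big)
+P_{-g_{ij}}\Big(\delta^{-(m-1)}\sum_{s:\,s_i=s_j}U(s)\Big).
$$
The matrix $G'_{ij}$ has the same row sums as $G$, hence the same entries
$g_{0k}$, so the first parenthesis is $Z[G'_{ij}]$. When $s_i=s_j$, the two
factors of $U(s)$ for $\{i,k\}$ and $\{j,k\}$ combine to
$W(s_i,s_k)^{-(g_{ik}+g_{jk})}$, for each $k\in\{0,\dots,m\}\setminus\{i,j\}$.
The row and column operations defining $G''_{ij}$ preserve zero row sums when
performed on $\tilde G$, so $g_{ik}+g_{jk}$ is the $(i,k)$ entry of the extension
of $G''_{ij}$, also for $k=0$. The entries outside row and column $i$ are
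unchanged. Thus the second parenthesis is $Z[G''_{ij}]$.

In (iii), put $n=g_{ii}$, so that $g_{0i}=-n$. The spin $s_i$ occurs only in the
factor $W(s_0,s_i)^n$, and the remaining factors are those of $Z[G'_i]$. By
\eqref{eq:split}, summing over $s_i$ and using one factor $\delta^{-1}$ gives
$\delta^{-1}(qA^n+\delta P_n)=\delta A^n+P_n$.
\end{proof}

\subsection{Proofs of Main Theorems}

\begin{thm}\label{thm:wd}
There is exactly one function $\mu$ from symmetric integer matrices to
$\Z[A^{\pm1}]$ satisfying (i)--(iii). At every admissible $A$ it equals $Z$.
\end{thm}

\begin{proof}
Apply (ii) to a nonzero off-diagonal entry whenever there is one, and otherwise
apply (iii) or (i). Each new matrix is smaller, or has the same size and fewer
nonzero off-diagonal entries. The process therefore ends with a Laurent
polynomial, which is the only possible value of $\mu[G]$. By Proposition
\ref{prop:key}, this polynomial equals $Z[G]$ at every admissible $A$. A Laurent
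polynomial is determined by its values at infinitely many points. Hence the
result does not depend on the choices made, and relations (i)--(iii), which hold
at every admissible $A$, hold identically.
\end{proof}

Now let $H$ be a graph with vertices $0,\dots,m$ and edge set $E$, allowing loops
and parallel edges, and let $\sigma:E\to\Z$ be any coloring. Its \emph{Goeritz
matrix} is the $m$-by-$m$ matrix $G$ for which $-g_{ij}$ is the total color of
the edges joining $i$ and $j$, for $0\le i<j\le m$. For $F\subset E$, let $k(F)$
be the number of components of the spanning subgraph with edge set $F$. Put
$$
T[H]=\sum_{F\subset E}\delta^{\,2k(F)+|F|-m-2}
\prod_{c\in F}P_{\sigma(c)}\prod_{c\notin F}A^{\sigma(c)}.
$$
This is a Laurent polynomial, because $k(F)\ge1$ and $k(F)+|F|\ge m+1$.

\begin{lemma}\label{lem:expand}
If $\lambda$ is the total color of the loops of $H$, then
$T[H]=(-A^{-3})^{\lambda}\mu[G]$.
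\end{lemma}

\begin{proof}
It suffices to check this at admissible $A$. Write $c'$ and $c''$ for the ends
of an edge $c$. Exponents add over parallel edges, and a loop always has equal
spins at its ends, so
$$
(-A^{-3})^\lambda Z[G]=\delta^{-m}\sum_s\prod_{c\in E}W(s_{c'},s_{c''})^{\sigma(c)}.
$$
Split every factor by \eqref{eq:split} and multiply out, letting $F$ be the set
of edges at which the second term is chosen. The spin assignments that
contribute for a given $F$ are those constant on each of the $k(F)$ components.
There are $q^{k(F)-1}=\delta^{2k(F)-2}$ of them, and the result is $T[H]$.
\end{proof}

Taking $H$ to be the complete graph, with color $-g_{ij}$ on the edge $ij$, we
obtain:

\begin{cor}\label{cor:closed}
For every $m$-by-$m$ symmetric integer matrix $G$,
$$
\mu[G]=\sum_F\delta^{\,2k(F)+|F|-m-2}\prod_{ij\in F}P_{-g_{ij}}
\prod_{ij\notin F}A^{-g_{ij}},
$$
where $F$ ranges over all sets of edges of the complete graph on $\{0,\dots,m\}$.
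\end{cor}

For example, the trefoil matrix
$\left[\begin{smallmatrix}2&-1\\-1&2\end{smallmatrix}\right]$ has
$g_{01}=g_{02}=g_{12}=-1$, and the formula gives
$\delta^2A^3+3\delta A+3A^{-1}+\delta A^{-3}=A^7-A^3-A^{-5}$, as in \cite{b21}.

\begin{thm}\label{thm:bracket}
If $G$ is a Goeritz matrix of a non-split diagram $D$ with checkerboard surface
$S$, then
$$
\kb D=(-A)^{3w_0(D,S)}\mu[G].
$$
\end{thm}

\begin{proof}
Let $H$ have a vertex $i$ for each region $X_i$, and for each crossing $c$ an
edge of color $\sigma(c)$ joining the regions at its unshaded corners. Then $H$
has Goeritz matrix $G$. Its loops are the $S$-nugatory crossings, so
$\lambda=-w_0(D,S)$ by Section 2.2. By Lemma \ref{lem:expand}, it remains to
show that $T[H]=\kb D$.

Given $F\subset E$, consider the state that joins the unshaded corners exactly
at the crossings in $F$. A crossing contributes $A^{-\sigma(c)}=P_{\sigma(c)}$ to
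its weight if $c\in F$, and $A^{\sigma(c)}$ otherwise. Since $D$ is connected,
each $X_i$ is a disk. The $\ell$ circles of the state therefore bound a planar
surface made of $m+1$ disks and $|F|$ bands. This surface has $k(F)$ components,
each a sphere with holes, so its Euler characteristic is
$$
m+1-|F|=2k(F)-\ell.
$$
Thus $\ell-1=2k(F)+|F|-m-2$, and the weight of the state is the $F$-term of
$T[H]$.
\end{proof}

\section{Recovering the Jones Polynomial}

Let $D$ be a non-split diagram of an oriented link $L$, with checkerboard surface
$S$. We take the Gordon--Litherland formula \cite{gl78}, as quoted in
\cite[\S5]{b21}, for our definition of the \emph{oriented Euler number}:
$$
e(S,L)=-2\sum_{c\text{ of type II}}\sigma(c).
$$

\begin{thm}\label{thm:jones}
If $G=(g_{ij})$ is a Goeritz matrix of $S$, then
$$
J_L(t)=\big[(-A)^{3(e(S,L)+\sum_{i\le j}g_{ij})}\mu[G]\big]_{t^{1/2}=A^{-2}},
$$
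where the sum is over $1\le i\le j\le m$.
\end{thm}

\begin{proof}
Since $-g_{0j}=\sum_{i=1}^m g_{ij}$, the sum of $\sigma(c)$ over the crossings
that are not $S$-nugatory is
$$
-\sum_{0\le i<j\le m}g_{ij}=\sum_{i,j=1}^mg_{ij}-\sum_{1\le i<j\le m}g_{ij}
=\sum_{1\le i\le j\le m}g_{ij}.
$$
These crossings include all those of type II, so \eqref{eq:types} gives
$w(D)-w_0(D,S)=-\sum_{i\le j}g_{ij}-e(S,L)$. Now substitute Theorem
\ref{thm:bracket} into \eqref{eq:jones}.
\end{proof}

\begin{cor}\label{cor:orientable}
The surface $S$ is orientable if and only if the diagonal entries of $G$ are all
even. If $S$ is orientable and $L$ is a knot, or more generally if $L$ is
oriented as the boundary of $S$, then
$$
J_L(t)=\big[(-A)^{3\sum_{i\le j}g_{ij}}\mu[G]\big]_{t^{1/2}=A^{-2}}.
$$
\end{cor}

\begin{proof}
The loops in $S$ that run around $X_1,\dots,X_m$ generate $H_1(S;\Z/2)$. The loop
around $X_i$ passes through one half-twist for each corner of $X_i$, and the
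number of these corners is congruent to $g_{ii}$ modulo $2$. This proves the
first claim. If $L$ is the oriented boundary of $S$, the boundary of each shaded
region is coherently oriented. Then every crossing has type I, and $e(S,L)=0$.
\end{proof}

\begin{rmk}\label{rmk:signs}
In \cite[Thm.~4.7]{b21} the exponent in Theorem \ref{thm:bracket} is printed as
$-3w_0(D,S)$. A one-crossing diagram with a single unshaded region has
$\mu[G]=1$ and $\kb D=(-A)^{3w_0(D,S)}$, so the sign must be positive.

In \cite[Thm.~5.4]{b21} the term $e(S,L)$ of Theorem \ref{thm:jones} is printed
with the opposite sign. The M\"obius band bounded by the right-handed trefoil has
$G=[3]$, $\mu[G]=-A^5-A^{-3}+A^{-7}$ and $e(S,L)=-6$. Our formula gives the
correct value $t+t^3-t^4$, while the opposite sign gives $t^{-8}+t^{-6}-t^{-5}$.
Corollary \ref{cor:orientable} agrees with \cite[Thm.~5.3]{b21} as printed.
\end{rmk}

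\section{Cographic Matroids}

We recall the definitions used in \cite{b21}; for background see \cite{o11}. Let
$M$ be a matroid whose points carry signs $\sigma(c)=\pm1$. Thistlethwaite's
polynomial is given by $\tau[\varnothing]=1$ and
\begin{equation}\label{eq:tau}
\tau[M]=\begin{cases}
(-A^{-3})^{\sigma(c)}\,\tau[M\setminus c]&\text{if $c$ is a coloop},\\
(-A^{3})^{\sigma(c)}\,\tau[M\setminus c]&\text{if $c$ is a loop},\\
A^{\sigma(c)}\tau[M/c]+A^{-\sigma(c)}\tau[M\setminus c]&\text{otherwise.}
\end{cases}
\end{equation}
Suppose $M$ is \emph{cographic}, that is, isomorphic to the bond matroid of a
graph. A \emph{$2$-basis} is a list of circuits $C_1,\dots,C_m$ that forms a
basis of the circuit space over $\Z/2$, with no point lying in three of them. Its
Goeritz matrix has $g_{ii}=\sum_{c\in C_i}\sigma(c)$ and
$g_{ij}=-\sum_{c\in C_i\cap C_j}\sigma(c)$ for $i\neq j$.

We use one standard fact: the circuits of a binary matroid, and so of a cographic
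one, are the minimal nonempty members of its circuit space \cite[Ch.~9]{o11}. The
next result is \cite[Thm.~4.5]{b21}.

\begin{thm}\label{thm:matroid}
Let $G$ be a Goeritz matrix of a signed cographic matroid $M$ that has $\iota_+$
positive and $\iota_-$ negative coloops. Then
$$
\tau[M]=(-A)^{3(\iota_--\iota_+)}\mu[G].
$$
\end{thm}

\begin{proof}
Make each point $c$ into an edge of color $\sigma(c)$ on the vertices
$0,\dots,m$. It joins $i$ to $j$ if $c\in C_i\cap C_j$, it joins $i$ to $0$ if $c$
lies only in $C_i$, and it is a loop at $0$ if $c$ lies in no $C_i$. The resulting
graph $H$ has Goeritz matrix $G$. Its loops are the coloops of $M$, so
$\lambda=\iota_+-\iota_-$. The $C_i$ are the edge cuts at the vertices
$1,\dots,m$. They span the cut space of $H$, so $M$ is the bond matroid $B(H)$,
and they are independent, so $H$ is connected.

By Lemma \ref{lem:expand}, it remains to check that $T[H]=\tau[B(H)]$ for
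connected signed graphs $H$, where each point has the sign of its edge. Both
sides are $1$ if there are no edges. Otherwise, choose an edge $c$ of sign
$\sigma$, and separate the terms of $T[H]$ according to whether $c\in F$:
$$
T[H]=\begin{cases}
(A^{\sigma}+\delta A^{-\sigma})\,T[H\setminus c]&\text{if $c$ is a loop of $H$},\\
(\delta A^{\sigma}+A^{-\sigma})\,T[H/c]&\text{if $c$ is a bridge of $H$},\\
A^{\sigma}T[H\setminus c]+A^{-\sigma}T[H/c]&\text{otherwise.}
\end{cases}
$$
Here we used that adding a loop to $F$ leaves $k(F)$ unchanged, while removing a
bridge of $H$ from $F$ raises $k(F)$ by one. The first two coefficients equal
$(-A^{-3})^\sigma$ and $(-A^3)^\sigma$. Loops and bridges of $H$ are the coloops
and loops of $B(H)$, respectively. Moreover $B(H\setminus c)=B(H)/c$ and
$B(H/c)=B(H)\setminus c$, and these two minors coincide in the first two cases.
So this recursion is \eqref{eq:tau}, and induction on the number of edges
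finishes the proof.
\end{proof}

Two further consequences come at no cost.

\begin{rmk}
Theorem \ref{thm:bracket} extends to split diagrams. If the first Betti numbers
of $X_0,\dots,X_m$ sum to $b$, the Euler characteristic in its proof becomes
$m+1-b-|F|$, and so $\kb D=\delta^{b}(-A)^{3w_0(D,S)}\mu[G]$.
\end{rmk}

\begin{rmk}
At $A=\zeta=e^{i\pi/4}$ we have $\delta=0$ and $P_n=n\zeta^{n-2}$. Only spanning
trees $F$ survive in Corollary \ref{cor:closed}, and each contributes
$\prod_{ij\in F}(-g_{ij})$ times the same power of $\zeta$. The matrix-tree
theorem then gives $\big|\mu[G]|_{A=\zeta}\big|=|\det G|$. This is the identity
behind the results of \cite[\S6.2]{b21} on determinants of links in thickened
surfaces.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{bkw76} R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu, \emph{Equivalence of
the Potts model or Whitney polynomial with an ice-type model}, J. Phys. A
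\textbf{9} (1976), 397--406.

\bibitem{b21} J.~Boninger, \emph{The Jones polynomial from a Goeritz matrix},
arXiv:2110.03082.

\bibitem{bk26} T.~Bullock and T.~Kindred, \emph{Three formulas for the Ising and
Potts invariants of a knot or link}, arXiv:2609.09093.

\bibitem{fk72} C.~M. Fortuin and P.~W. Kasteleyn, \emph{On the random-cluster
model. I}, Physica \textbf{57} (1972), 536--564.

\bibitem{g33} L.~Goeritz, \emph{Knoten und quadratische Formen}, Math. Z.
\textbf{36} (1933), 647--654.

\bibitem{gl78} C.~McA. Gordon and R.~A. Litherland, \emph{On the signature of a
link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem{h94} P.~de la Harpe, \emph{Spin models for link polynomials, strongly
regular graphs and Jaeger's Higman--Sims model}, Pacific J. Math. \textbf{162}
(1994), 57--96.

\bibitem{j89} V.~F.~R. Jones, \emph{On knot invariants related to some
statistical mechanical models}, Pacific J. Math. \textbf{137} (1989), 311--334.

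\bibitem{k87} L.~H. Kauffman, \emph{State models and the Jones polynomial},
Topology \textbf{26} (1987), 395--407.

\bibitem{k88} L.~H. Kauffman, \emph{Statistical mechanics and the Jones
polynomial}, Braids, Contemp. Math. \textbf{78}, Amer. Math. Soc., 1988,
263--297.

\bibitem{k89} L.~H. Kauffman, \emph{A Tutte polynomial for signed graphs},
Discrete Appl. Math. \textbf{25} (1989), 105--127.

\bibitem{kmm88} T.~Kobayashi, H.~Murakami, and J.~Murakami, \emph{Cyclotomic
invariants for links}, Proc. Japan Acad. Ser. A \textbf{64} (1988), 235--238.

\bibitem{l90} A.~S. Lipson, \emph{Link signature, Goeritz matrices and polynomial
invariants}, Enseign. Math. \textbf{36} (1990), 93--114.

\bibitem{m07} I.~Moffatt, \emph{Unsigned state models for the Jones polynomial},
arXiv:0710.4152.

\bibitem{o11} J.~Oxley, \emph{Matroid theory}, 2nd ed., Oxford University Press,
2011.

\bibitem{s05} A.~D. Sokal, \emph{The multivariate Tutte polynomial (alias Potts
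model) for graphs and matroids}, arXiv:math/0503607.

\bibitem{t87} M.~B. Thistlethwaite, \emph{A spanning tree expansion of the Jones
polynomial}, Topology \textbf{26} (1987), 297--309.

\bibitem{t20} L.~Traldi, \emph{Link mutations and Goeritz matrices},
arXiv:1712.02428.

\end{thebibliography}
\end{document}
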